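\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Scattering for mass-subcritical 2D ZK]{Small data scattering for the 2D generalized Zakharov--Kuznetsov equation with powers above $11/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generalized Zakharov--Kuznetsov equation on $\R^2$ with nonlinearity $\pm|u|^{p-1}u$. The lowest power for which small solutions were known to scatter is the mass-critical one, $p=3$. We prove that, for every $p>11/5$, small localized data generate global solutions which decay at the linear rate, scatter in $H^2$ and satisfy a uniform-in-time $L^2$ stability estimate. The exponent $11/5$ comes from the caustics of the linear flow. It is sharp in the sense that this stability estimate fails for every $1<p<11/5$.
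\end{abstract}
\maketitle

\section{Introduction}

This paper is about the long-time behavior of small real solutions of
\begin{equation}\label{gZK}\tag{gZK}
\partial_tu+\partial_{x_1}\Delta u+\partial_{x_1}F(u)=0,\qquad u|_{t=0}=u_0,\qquad (x_1,x_2)\in\R^2,
\end{equation}
the main example being $F(u)=\pm|u|^{p-1}u$. The quadratic equation describes ion-acoustic waves in a magnetized plasma \cite{ZK,LLS}. The power $p=3$ is critical for the conserved $L^2$ norm.

A basic question is how small $p$ can be if small localized solutions are to behave like linear waves. For the generalized KdV equation, the admissible range was widened by Strauss \cite{St}, Ponce and Vega \cite{PV} and Christ and Weinstein \cite{CW}, among others. Hayashi and Naumkin \cite{HN} finally reached the optimal range $p>3$, far below the mass-critical power $5$.

Much less is known for \eqref{gZK}. Farah, Linares and Pastor \cite{FLP} proved small data scattering for integers $p\ge4$, and noted that their decay argument works when $p-1>(3+\sqrt{33})/4$. They left $p=3$ as an open problem. It was solved by Anjolras \cite{An}, using space-time resonances, and by Correia and Kinoshita \cite{CK}, in a scaling-critical anisotropic space. Both proofs use the trilinear structure of $u^3$. For the quadratic equation, Segata \cite{Se} constructed solutions that scatter to prescribed final states in a special class. We know of no scattering result for the Cauchy problem with $p<3$.

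\medskip
Following \cite{GH}, we set $x=4^{-1/3}(x_1+\sqrt3x_2)$, $y=4^{-1/3}(x_1-\sqrt3x_2)$ and $z=(x,y)$. After multiplying $F$ by a constant, \eqref{gZK} becomes
\begin{equation}\label{sym}\tag{gZK$_{\rm sym}$}
\partial_tu+Lu+DF(u)=0,\qquad L=\partial_x^3+\partial_y^3,\quad D=\partial_x+\partial_y .
\end{equation}
The group $U(t)=e^{-tL}$ is the tensor product of two Airy groups $U_1(t)=e^{-t\partial_x^3}$, each with kernel $(3t)^{-1/3}\Ai(x/(3t)^{1/3})$. Since $|\Ai(x)|\lesssim\jap{x}^{-1/4}$,
\begin{equation}\label{lindecay}
|U(t)u_0(z)|\lesssim t^{-2/3}\jap{z/t^{1/3}}^{-1/4}\|\jap{z}^{1/4}u_0\|_{L^1},\qquad t\ge1.
\end{equation}
In most of the region $|z|\sim t$, linear waves have size $t^{-1}$, which suggests the threshold $p=2$. However, on the caustics $|y|\lesssim t^{1/3}$, $x\sim-t$, they have size $t^{-5/6}$. A wave packet can travel along a caustic for an arbitrarily long time, and it then feels a potential $F'(u)$ of size $t^{-5(p-1)/6}$. This is integrable exactly when $p>11/5$. Our main result covers this whole range.

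\begin{thm}[Global existence, decay and scattering]\label{main}
Let $p>11/5$. Let $F\in C^2(\R)$ be odd, with $F'(0)=0$ and $|F''(r)|\lesssim|r|^{p-2}$ for $|r|\le1$. There is $\eps_0>0$ such that, for every real $u_0$ with
\begin{equation}\label{data}
\|\jap{z}^3u_0\|_{H^2}\le\eps\le\eps_0,
\end{equation}
equation \eqref{sym} has a unique solution $u\in C([0,\infty);H^2(\R^2))$ with $u(0)=u_0$. It satisfies $\sup_t\|u(t)\|_{H^2}\lesssim\eps$ and
\begin{equation}\label{decay}
|u(t,z)|\lesssim\eps\,t^{-2/3}\jap{z/t^{1/3}}^{-1/4},\qquad t\ge1,
\end{equation}
and there is $u_+\in H^2$ such that $\|u(t)-U(t)u_+\|_{H^2}\to0$ as $t\to\infty$. If $v_0$ also satisfies \eqref{data} and $v$ is the corresponding solution, then
\begin{equation}\label{stab}
\sup_{t\ge0}\|u(t)-v(t)-U(t)(u_0-v_0)\|_{L^2}\lesssim\eps^{p-1}\|u_0-v_0\|_{L^2}.
\end{equation}
\end{thm}

Negative times follow from the symmetry $(t,z)\mapsto(-t,-z)$. The range of Theorem \ref{main} extends below the two-dimensional Strauss exponent $1+\sqrt2$.

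\medskip
Let us describe the proof. A linear wave oscillates with a phase $\Phi(x/t^{1/3})$ in $x$ and a phase $\Phi(y/t^{1/3})$ in $y$. A non-polynomial $F$ creates all odd harmonics of both phases. The harmonic $(j,k)$ is resonant where the local frequency $(\xi,\eta)$ satisfies $(j^3-j)\xi^3+(k^3-k)\eta^3=0$, and these directions are dense. We avoid analyzing them, by means of three observations.
\begin{enumerate}
\item A fractional weight on the profile $U(-t)u(t)$ makes $u$ almost change sign when either phase is shifted by $\pi$. This property passes from $u$ to $F(u)$ by a pointwise inequality, because $F$ is odd.
\item A higher harmonic moves with a different velocity from the wave that emits it. Its contributions at different times are therefore almost orthogonal, whether or not it is resonant. This recovers a weight of order $1/2$ on the profile.
\item A weight of order slightly above $1/2$, combined with the scaling vector field, gives the decay rate on the caustics.
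\end{enumerate}

\begin{rem}
The use of the scaling vector field goes back to \cite{HN} for gKdV. For Schr\"odinger equations, fractional weights were handled through finite differences in \cite{GOV}, and homogeneous nonlinearities were expanded in harmonics in \cite{MM}; see \cite{KMM} for non-gauge-invariant nonlinearities below the Strauss exponent. We also use a normal form in the spirit of \cite{Sh}, and a Rademacher--Menshov argument related to \cite[Proposition 2.20]{HHK}.
\end{rem}

The exponent $11/5$ cannot be lowered in Theorem \ref{main}, however smooth and localized the data are.

\begin{prop}\label{sharp}
Let $1<p<11/5$, let $F(u)=\pm|u|^{p-1}u$, and let $\|\cdot\|_*$ be any norm on the Schwartz space. It is impossible to assign to every real Schwartz function $u_0$ with $\|u_0\|_*$ small a solution $u\in C([0,\infty);L^2)$ of \eqref{sym} in such a way that $\|u\|_{L^\infty_{t,z}}\lesssim\|u_0\|_*$ and \eqref{stab} holds with $\eps=\max(\|u_0\|_*,\|v_0\|_*)$.
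\end{prop}

\begin{rem}
Proposition \ref{sharp} does not produce a non-scattering solution. We do not decide whether scattering without \eqref{stab} persists for $2<p<11/5$, and we do not treat $p=11/5$.
\end{rem}

Section \ref{s:spaces} sets up the function spaces and estimates free waves. Section \ref{s:inhom} contains the key estimate for the Duhamel term. Theorem \ref{main} is proved in Section \ref{s:proof}, and Proposition \ref{sharp} in Section \ref{s:sharp}.

\section{Function spaces and preliminary estimates}\label{s:spaces}

\subsection{Notation and standard estimates}
In Sections \ref{s:spaces}--\ref{s:proof} we fix
\[
q=\min(p,9/4),\qquad \delta=\frac{5q-11}{20}\in\Big(0,\frac1{80}\Big],\qquad s=\frac12+\delta,\qquad I=\Big[\frac18,8\Big].
\]
The letters $K,M,R,\Xi$ denote dyadic numbers $\ge1$, while $N,\lambda\in2^\Z$. The frequency variable is $\zeta=(\xi,\eta)$, and $P_N$ is a smooth projection to $|\zeta|\sim N$. We write $m_N$ for any Fourier multiplier $m(\zeta/N)$, with $m$ in a fixed bounded subset of $C_c^\infty(\R^2\setminus\{0\})$. We abbreviate $\|\cdot\|_{L^r}$ to $\|\cdot\|_r$. Set
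\[
w_\lambda(t,z)=w(\lambda^3t,\lambda z),\qquad w^\flat(t,Z)=w(t,t^{1/3}Z),\qquad S=3t\partial_t+z\cdot\nabla,
\]
where $Z=(X,Y)$. Then $(Sw)^\flat=3t\partial_tw^\flat$ and $SU(t)f=U(t)(z\cdot\nabla f)$. Also,
\begin{equation}\label{flat}
(U(t)f)(t^{1/3}Z)=\big(U(1)[f(t^{1/3}\cdot)]\big)(Z).
\end{equation}
For $G$ vanishing for $t<0$, put
\[
\cR G(t)=\int_0^tU(t-t')G(t')\,dt',\qquad \cI G=\cR DG.
\]
For every $\mu>0$ we have $(\cI G)_\mu=\mu^2\cI(G_\mu)$. If $G$ has compact time support in $(0,\infty)$, differentiating at $\mu=1$ gives
\begin{equation}\label{comm}
S\cI G=\cI(S+2)G.
\end{equation}

We use the Kato smoothing estimate and its dual \cite{KPV,Fa}:
\begin{equation}\label{kato}
\|\nabla U(t)f\|_{L^\infty_{x+y}L^2_{t,x-y}}\lesssim\|f\|_2,\qquad
\Big\|\int U(-t)DG\,dt\Big\|_2\lesssim\|G\|_{L^1_{x+y}L^2_{t,x-y}}.
\end{equation}
They follow from Plancherel's theorem and $(\partial_\xi+\partial_\eta)(\xi^3+\eta^3)=3|\zeta|^2$. In one dimension, $\|\partial_x\int U_1(-t)G\,dt\|_2\lesssim\|G\|_{L^1_xL^2_t}$. The kernel of $U(t)$ is $O(|t|^{-2/3})$, which is locally integrable in $t$. Hence the $TT^*$ argument gives, uniformly in $Z$,
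\begin{equation}\label{trace}
\|(U(t)f)(t^{1/3}Z)\|_{L^2_t(I)}\lesssim\|f\|_2 .
\end{equation}

Let $|t|\in I$ and let $n$ be arbitrary. By non-stationary phase, the kernel of $m_NU(t)$ is $O(N^2\jap{Nz}^{-n})$ if $N\lesssim1$ or $|z|\gg N^2$. It is $O(N^{-n})$ if $N\ge1$ and $|z|\ll N^2$. Consequently, if $g$ is supported in $|z|\lesssim K^2$,
\begin{equation}\label{crude}
\|\jap{Nz}^sm_NU(t)g\|_2\lesssim
\begin{cases}NK^2\|g\|_2&\text{if }NK^2\le1,\\ (K+N)^{3s}\|g\|_2&\text{for all }N.\end{cases}
\end{equation}

\subsection{A square function measuring antiperiodicity}
Let $\Phi(X)=2(|X|/3)^{3/2}$ for $X<0$ and $\Phi(X)=0$ for $X\ge0$. For an integer $1\le k\le\Phi(X)$, define $X_k<0$ by $\Phi(X_k)=\Phi(X)+k\pi$. Let $\omega(X)=\jap{X}^s$ for $X\ge0$ and $\omega(X)=\jap{X}^{-s/2}$ for $X<0$. Define $\cD g\ge0$ by
\[
\cD g(X)^2=\omega(X)^2|g(X)|^2+|X|^{2s}\sum_{1\le k\le\Phi(X)}\frac{|g(X_k)-(-1)^kg(X)|^2}{k^{1+2s}} .
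\]
For functions of $Z$ we write $\cD=\cD_X+\cD_Y$, where the subscript indicates the variable acted on.

Fix a smooth dyadic partition of unity on $\R$. Each cutoff $\chi$ in it has a scale $M$ and is supported in one of the sets $\{|X|\lesssim1\}$ (with $M=1$), $\{X\sim M^2\}$ or $\{-X\sim M^2\}$. In the last case we call $\chi$ \emph{oscillatory}. We let $\chi^*$ be a similar cutoff equal to $1$ on $\operatorname{supp}\chi$. For $g$ supported in $\operatorname{supp}\chi$ and $0\le\theta\le1$, define $|g|_\theta=M^{2\theta}\|g\|_2$ if $\chi$ is not oscillatory. If it is, we use $\Phi$ as a coordinate, so that $|dX|\sim M^{-1}d\Phi$, and define
\[
\tilde g(\nu)=\int g\,e^{-i\nu\Phi}d\Phi,\qquad
|g|_\theta^2=M^{-1}\int\big(M^2d(\nu)+M^{-1}\big)^{2\theta}|\tilde g(\nu)|^2d\nu .
\]
Here $d(\nu)$ is the distance from $\nu$ to the odd integers.

\begin{lem}\label{Dlem}
\begin{enumerate}
\item[(i)] $\cD g(X)$ depends only on values $g(X')$ with $\jap{X'}\sim\jap{X}$, and $\|\cD g\|_{L^2(|X|\le K^2)}\lesssim K^{2s}\|g\|_{L^2(|X|\lesssim K^2)}$.
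\item[(ii)] If $|a|+|Xa'|\lesssim1$, then $\cD(ag)\lesssim\cD g$ pointwise.
\item[(iii)] If $g$ is supported in $\operatorname{supp}\chi$, then $\|\cD g\|_2\sim|g|_s$. In particular, $\|g\|_2\lesssim M^s\|\cD g\|_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $X_k\sim X$ and $dX_k/dX\sim1$. For (ii), note that $|a(X_k)-a(X)|\lesssim k/\Phi$ and that $|X|^{2s}\Phi^{-2}\sum_{k\le\Phi}k^{1-2s}\lesssim\omega^2$.

Part (iii) is clear unless $\chi$ is oscillatory. In that case the $k$-th difference is a Fourier multiplier in $\Phi$, of modulus $2|\sin(k\pi d(\nu)/2)|$. The differences with $k\ll M^3$ enter $\|\cD g\|_2$ in full, and those with $k\gg M^3$ do not enter. Since $\omega^2\sim M^{4s}M^{-6s}$, the claim follows from Plancherel's theorem and
\[
n^{-2s}+\sum_{k\le n}k^{-1-2s}\sin^2(k\pi d/2)\sim(d+n^{-1})^{2s},\qquad n\sim M^3,\quad 0\le d\le1.\qedhere
\]
\end{proof}

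The operator $\cJ=X-3\partial_X^2$ satisfies $\cJ U_1(1)f=U_1(1)(xf)$. For $X<0$,
\begin{equation}\label{J}
\cJ=X\big(1+\partial_\Phi^2+(3\Phi)^{-1}\partial_\Phi\big).
\end{equation}

\begin{lem}\label{airy}
For every cutoff $\chi$, we have $\|\cD(\chi U_1(1)f)\|_2\lesssim\||x|^sf\|_2+\|f\|_1$.
\end{lem}

\begin{proof}
Let $w=U_1(1)f$. We claim that
\begin{equation}\label{ell}
|\chi w|_1\lesssim\|\chi^*\cJ w\|_2+M^{-1}\|\chi^*w\|_2 .
\end{equation}
This is trivial if $M\sim1$. If $\chi$ is supported in $X\sim M^2$, it follows from
\[
\operatorname{Re}\int\chi^2\bar w\,\cJ w=\int X|\chi w|^2+3\int|(\chi w)'|^2-3\int|\chi'w|^2 .
\]
If $\chi$ is oscillatory, \eqref{J} gives
\[
(1+\partial_\Phi^2)(\chi w)=\chi X^{-1}\cJ w+\partial_\Phi(a_1w)+a_0w,\qquad |a_0|+|a_1|\lesssim M^{-3}\chi^*,
\]
and \eqref{ell} follows because $d(\nu)\jap{\nu}\lesssim|1-\nu^2|$.

Thus $|\chi w|_\theta\lesssim\|(|x|+M^{-1})^\theta f\|_2$ for $\theta=0,1$. Interpolation of weighted $L^2$ spaces gives the same for $\theta=s$. This proves the lemma when $f$ is supported in $|x|\ge1/M$.

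If $f$ is supported in $|x|\le1/M$, we use $\|\chi^*U_1(1)g\|_2\lesssim M^{1/2}\|g\|_1$, which follows from $|\Ai(x)|\lesssim|x|^{-1/4}$. With \eqref{ell}, it gives $|\chi w|_0\lesssim M^{1/2}\|f\|_1$ and $|\chi w|_1\lesssim M^{-1/2}\|f\|_1$. By H\"older's inequality, $|\chi w|_s\lesssim\|f\|_1$.
\end{proof}

\subsection{Resolution spaces}
Let $\Omega_K=\{K^2\le\jap{Z}<4K^2\}$. For $w$ defined on $(0,\infty)\times\R^2$, set
\begin{align*}
a_K(w)&=K^{5/2}\operatorname*{ess\,sup}_{Z\in\Omega_K}\|w^\flat(\cdot,Z)\|_{L^2(I)}+K^{3/2-\delta}\|\cD w^\flat\|_{L^2(I\times\Omega_K)},\\
e_K(w)&=K\|w^\flat\|_{L^2(I\times\Omega_K)}.
\end{align*}
The seminorms $a_K(w_\lambda)$ and $e_K(w_\lambda)$ measure $w$ at times $t\sim\lambda^3$, in the region occupied by waves of frequency $K/\lambda$. Define
\[
A^b(w)=\sup_{\lambda,K}(\lambda/K)^ba_K(w_\lambda),\qquad E^b(w)=\sup_{\lambda,K}(\lambda/K)^be_K(w_\lambda),
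\]
\[
\|w\|_{\cX^b}=\sum_{j=0}^1A^b(S^jw)+\sum_{j=0}^2E^b(S^jw).
\]
Then $\|w_\lambda\|_{\cX^b}=\lambda^{-b}\|w\|_{\cX^b}$. Since $H^1(I)\subset L^\infty(I)$,
\begin{equation}\label{point}
|w(t,z)|\lesssim K^{-5/2}(K/\lambda)^b\|w\|_{\cX^b}\qquad\text{for }t\in\lambda^3I,\quad\jap{z/\lambda}\sim K^2 .
\end{equation}
From now on $b\in[b_-,2]$, where $b_-=31/20>1+s$. We also put $b_+=19/10$ and
\[
\|w\|_\cY=\|w\|_{L^\infty((0,\infty);H^2)}+\|w\|_{\cX^{b_-}}+\|w\|_{\cX^{b_+}} .
\]
This norm controls $\|w\|_{\cX^b}$ for all $b\in[b_-,b_+]$.

\subsection{Free waves}

\begin{lem}\label{free}
If $\hat f$ is supported in $|\zeta|\sim N$, then
\[
A^b(U(t)f)\lesssim N^{1-b}\|\jap{Nz}^sf\|_2,\qquad E^b(U(t)f)\lesssim N^{1-b}\|f\|_2 .
\]
\end{lem}

\begin{proof}
Let $w=U(t)f$. By scaling it suffices to consider $\lambda=1$. By \eqref{kato} and unitarity,
\[
e_K(w)\lesssim K\min(1,K/N)\|f\|_2\le N(K/N)^b\|f\|_2 .
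\]
It remains to prove that $a_K(w)\lesssim N(K/N)^b$ when $\|\jap{Nz}^sf\|_2=1$.

\medskip
\noindent\underline{Case 1. $N\gg K$.} For a suitable $m_N$ and a small $c>0$, write
\[
f=m_N(1_{|z|>cN^2}f)+m_N(1_{|z|\le cN^2}f).
\]
The first term has $L^2$ norm $O(N^{-3s})$. The evolution of the second is $O(N^{-10})$ for $t\in I$ and $|z|\lesssim K^2$. By \eqref{trace} and Lemma \ref{Dlem}(i),
\[
a_K(w)\lesssim K^{5/2+\delta}N^{-3s}\lesssim N(K/N)^{5/2}\lesssim N(K/N)^b .
\]

\noindent\underline{Case 2. $N\lesssim K$.} We show that $a_K(w)\lesssim N(K/N)^{3/2+\delta}$. As $s>1/2$,
\[
\|f\|_{L^1_xL^2_y}+\|f\|_{L^1_yL^2_x}\lesssim N^{-1/2},\qquad\||z|^sf\|_2\lesssim N^{-s}.
\]
Using \eqref{flat}, apply Lemma \ref{airy} in one variable and take the $L^2$ norm in the other. Only $O(\log2K)$ cutoffs are relevant, so
\[
\|\cD w^\flat\|_{L^2(I\times\Omega_K)}\lesssim\log(2K)(N^{-s}+N^{-1/2}),
\]
which is acceptable. It remains to prove that, for $Z\in\Omega_K$,
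\begin{equation}\label{tr2}
\|w^\flat(\cdot,Z)\|_{L^2(I)}\lesssim K^{-1}N^{-1/2}.
\end{equation}
If $K\lesssim1$, this follows from \eqref{trace}. So let $K$ be large and, by symmetry, $|Y|\sim K^2$. The part of $f$ in $|y|>c|Y|$ has $L^2$ norm $O((NK^2)^{-1/2})$, and \eqref{trace} applies again.

For the other part, we bound the Airy kernel in $x$ by a constant and use Minkowski's inequality and the $L^1_xL^2_y$ bound. This reduces \eqref{tr2} to
\begin{equation}\label{tr1}
\|(U_1(t)g)(t^{1/3}Y)\|_{L^2(I)}\lesssim|Y|^{-1/2}\|g\|_2\qquad\text{if }\operatorname{supp}g\subset\{|y|\le c|Y|\}.
\end{equation}
If $Y>0$, the kernel is exponentially small. If $Y<0$, put $y=|Y|\sigma$ and $r=t^{-1/3}$. By the asymptotics of $\Ai$, the kernel equals
\[
|Y|^{-1/4}\sum_\pm\alpha_\pm(r,\sigma)e^{\pm i\Phi(Y)(1+r\sigma)^{3/2}}+O(|Y|^{-7/4}),
\]
with smooth $\alpha_\pm$ independent of $Y$. The error term is harmless. For $|\sigma|\le2c$ we have $\partial_r\partial_\sigma(1+r\sigma)^{3/2}\ne0$. By H\"ormander's theorem \cite{Ho}, an operator with kernel $\alpha e^{i\mu\varphi}$, where $\alpha\in C_c^\infty$ and $\partial_r\partial_\sigma\varphi\neq0$ on $\operatorname{supp}\alpha$, has norm $O(\mu^{-1/2})$ on $L^2(\R)$. The main terms thus contribute $|Y|^{-1/4}|Y|^{-3/4}|Y|^{1/2}\|g\|_2$, the last factor coming from the change of variables. This is \eqref{tr1}.
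\end{proof}

The next lemma transfers these bounds to Duhamel integrals.

\begin{lem}\label{transf}
Let $B=L^2(\jap{Nz}^{2s}dz)$. Let $k\in L^2(I;B)$ have spatial Fourier support in $|\zeta|\sim N$, and put $w(t)=U(t)\int_{I\cap(0,t)}k(t')\,dt'$. Then
\[
A^b(w)\lesssim N^{1-b}\|k\|_{L^1(I;B)} .
\]
Suppose moreover that $h\in L^2(I)$ and $\Gamma\ge1$ satisfy $\|k\|_{L^2(I;B)}\le\Gamma\|h\|_2$ and $\|\int_Jk\|_B\le\|h\|_{L^2(J)}$ for all intervals $J\subset I$. Then
\[
A^b(w)\lesssim N^{1-b}\log(2\Gamma)\|h\|_2 .
\]
The same statements hold for $E^b$, with $B=L^2$.
\end{lem}

\begin{proof}
Up to a factor of two, $A^b$ and $E^b$ are suprema of seminorms of the form $(\int n_t(w(t))^2dt)^{1/2}$. The first claim therefore follows from Lemma \ref{free} and Minkowski's inequality. For the same reason, if $f(t)$ is a step function with successive values $f_i$, then
\[
A^b(U(t)f(t))\lesssim N^{1-b}\Big(\sum_i\|f_i\|_B^2\Big)^{1/2}.
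\]
Let $\|h\|_2=1$ and $f(t)=U(-t)w(t)$. Split $I$ into $2^j$ intervals of equal measure with respect to $(1+h^2)dt$. Let $f^{(j)}$ equal $f$ outside $I$, and on each interval let it equal the value of $f$ at the left endpoint. Then $f^{(j)}\to f$ uniformly in $B$, and $f^{(0)}$ has one nonzero step, of norm at most $1$. The nonzero steps of $f^{(j+1)}-f^{(j)}$ are integrals of $k$ over disjoint intervals of length $O(2^{-j})$. Their $\ell^2$ sum is $O(\min(1,\Gamma2^{-j/2}))$. Summing in $j$ gives the claim.
\end{proof}

\section{The inhomogeneous estimate}\label{s:inhom}

We begin with a one-dimensional converse to Lemma \ref{airy}. Such an estimate becomes available after integrating in time. Let $Q_{\le R}$ be a smooth projection to $|\xi|\lesssim R$.

\begin{lem}\label{harm}
Let $J\subset I$ be an interval. Let $G=G(t,x)$ be such that $G^\flat$ is supported in $|X|\lesssim K^2$, and let $R\gg K$. Then
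\[
\Big\||x|^sQ_{\le R}\int_JU_1(-t)G\,dt\Big\|_2\lesssim R^{3\delta}\|\cD G^\flat\|_{L^2(J\times\R)} .
\]
\end{lem}

\begin{proof}
By Lemma \ref{Dlem}(ii), it suffices to assume that $g=G^\flat$ is supported in $\operatorname{supp}\chi$ for a single cutoff of scale $M\le R$, and to prove the bound with the constant $M^\delta R^{2\delta}$. Normalize $\|\cD g\|_{L^2(J\times\R)}=1$, so that $\|g\|_2\lesssim M^s$. If $\chi$ is oscillatory, write $g=g^{\rm lo}+g^{\rm hi}$, where
\[
g^{\rm lo}=\frac1{2\pi}\int_{|\nu|\le2}\tilde g(t,\nu)\gamma_\nu\,d\nu,\qquad
g^{\rm hi}=\frac1{2\pi}\int_{|\nu|>2}\tilde g(t,\nu)\gamma_\nu\,d\nu,\qquad\gamma_\nu=\chi^*e^{i\nu\Phi}.
\]
Otherwise put $g^{\rm lo}=0$ and $g^{\rm hi}=g$.

\medskip
\noindent\underline{Step 1. The first harmonics.} For $|\nu|\le2$ we have $|1-\nu^2|\lesssim d(\nu)$. Hence \eqref{J} gives $\|\cJ g^{\rm lo}\|_2+M^{-1}\|g^{\rm lo}\|_2\lesssim|g|_1$ at each time. Also $\|g^{\rm lo}\|_2\lesssim|g|_0$. Interpolating the linear map $\tilde g\mapsto U_1(-1)g^{\rm lo}$, we get
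\[
\|(|x|+M^{-1})^sU_1(-1)g^{\rm lo}\|_2\lesssim|g|_s .
\]
As $R\ge M$, the operator $Q_{\le R}$ is bounded on this weighted space. Undoing the dilation by $t^{1/3}$ and integrating in $t$, we see that $g^{\rm lo}$ contributes $O(1)$.

\medskip
\noindent\underline{Step 2. Reduction to an unweighted bound.} Let
\[
h=\int_JU_1(-t)\big[g^{\rm hi}(t,\cdot/t^{1/3})\big]dt.
\]
Write $Q_{\le R}=\sum_{M\le\Xi\le R}Q_\Xi$, where $Q_M=Q_{\le M}$ and the other terms project to $|\xi|\sim\Xi$. The kernel of $Q_\Xi U_1(-t)$ decays rapidly for $|x|\gg\Xi^2$, so
\[
\||x|^sQ_\Xi h\|_2\lesssim\Xi^{1+2\delta}\|Q_\Xi h\|_2+\Xi^{-10}\|g\|_2 .
\]
It is therefore enough to prove
\begin{equation}\label{goal}
\Xi\|Q_\Xi h\|_2\lesssim M^\delta .
\end{equation}
If $\chi$ is not oscillatory, the one-dimensional smoothing estimate gives
\[
M\|h\|_2+\|\partial_xh\|_2\lesssim M\|g\|_2\lesssim1,
\]
which implies \eqref{goal}.

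\medskip
\noindent\underline{Step 3. The higher harmonics.} Let $\chi$ be oscillatory. Then $2\pi\hat h=\int_{|\nu|>2}h_\nu\,d\nu$, where
\[
h_\nu(\xi)=\int_Je^{-it\xi^3}t^{1/3}\hat\gamma_\nu(t^{1/3}\xi)\,\tilde g(t,\nu)\,dt,\qquad
\hat\gamma_\nu(\xi)=\int\chi^*(X)e^{i(\nu\Phi(X)-X\xi)}dX .
\]
Unless $|\xi|\sim|\nu|M$, the last phase is non-stationary and $|\hat\gamma_\nu(\xi)|\lesssim(|\nu|M+|\xi|)^{-n}$ for every $n$. These pairs $(\xi,\nu)$ contribute $O(\Xi^{-10}\|g\|_2)$ to \eqref{goal}.

If $|\xi|\sim|\nu|M$, rescale $X$ by $M^2$ and $\xi$ by $|\nu|M$. We obtain an oscillatory integral with large parameter $|\nu|M^3$ and at most one critical point. That point is nondegenerate and is given by $(|X|/3)^{1/2}=-\xi/\nu$, and the critical value is $\xi^3/\nu^2$. By stationary phase with parameters,
\[
\hat\gamma_\nu(\xi)=e^{i\xi^3/\nu^2}\beta_\nu(\xi),\qquad|\beta_\nu|+|\xi\beta_\nu'|\lesssim(M/|\nu|)^{1/2}.
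\]
Hence
\[
h_\nu(\xi)=\int_Je^{-it(1-\nu^{-2})\xi^3}\,t^{1/3}\beta_\nu(t^{1/3}\xi)\,\tilde g(t,\nu)\,dt .
\]
Write $t^{1/3}\beta_\nu(t^{1/3}\xi)$ as its value at $t=1/8$ plus the integral of its $t$-derivative, and use Minkowski's inequality. This removes the $t$-dependence of the amplitude, at the cost of restricting $\tilde g$ to subintervals of $J$. The crucial point is that $1-\nu^{-2}\sim1$. Plancherel's theorem in the variable $(1-\nu^{-2})\xi^3$ then gives
\[
\|\xi h_\nu\|_{L^2(|\xi|\sim|\nu|M)}\lesssim(M/|\nu|)^{1/2}\|\tilde g(\cdot,\nu)\|_{L^2(J)} .
\]
Only $|\nu|\sim\Xi/M$ contributes to $Q_\Xi h$. This range contains $O(\Xi/M)$ periods of $d$, and
\[
\int_0^1(M^2d(\nu)+M^{-1})^{-2s}d\nu\sim M^{-2+2\delta}.
\]
By Cauchy--Schwarz and Lemma \ref{Dlem}(iii),
\[
\int_{|\nu|\sim\Xi/M}(M/|\nu|)^{1/2}\|\tilde g(\cdot,\nu)\|_{L^2(J)}d\nu\lesssim M^{1/2}\cdot M^{-1+\delta}\cdot M^{1/2}=M^\delta .
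\]
This proves \eqref{goal}.
\end{proof}

\begin{cor}\label{cor}
If $H^\flat$ is supported in $I\times\{|Z|\lesssim K^2\}$, then
\begin{equation}\label{corest}
A^b(\cR m_NH)\lesssim N^{1-b}\min(1,NK^2)(K+N)^{4\delta}\big(\|H\|_2+N^s\|\cD H^\flat\|_2\big).
\end{equation}
\end{cor}

\begin{proof}
If $NK^2\le1$, use \eqref{crude} and the first part of Lemma \ref{transf}. Otherwise, take a dyadic $R\sim K+N$ so large that Lemma \ref{harm} applies and $m_N=m_NQ_{\le R}$ in either variable. For each fixed $y$, apply Lemma \ref{harm} to $e^{t\partial_y^3}H$, and take the $L^2_y$ norm. Then exchange $x$ and $y$. Since $m_N$ is bounded for each of the weights $\jap{Nx}^s$ and $\jap{Ny}^s$, we obtain
\[
\Big\|\jap{Nz}^sm_N\int_JU(-t)H\,dt\Big\|_2\lesssim\|H\|_{L^2(J\times\R^2)}+N^sR^{3\delta}\|\cD H^\flat\|_{L^2(J\times\R^2)} .
\]
By \eqref{crude}, Lemma \ref{transf} applies with $\Gamma=(K+N)^{3s}$.
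\end{proof}

\begin{prop}\label{key}
Let $G^\flat$ be supported in a compact subset of $(1/8,8)\times\{|Z|\lesssim K^2\}$, and put
\[
\|G\|_{(K)}=K\sum_{j=0}^2\|S^jG\|_2+K^{3/2}\sum_{j=0}^1\|\cD(S^jG)^\flat\|_2 .
\]
Then $\|\cI G\|_{\cX^b}\lesssim K^{1-b+6\delta}\|G\|_{(K)}$ for all $b\in[b_-,2]$.
\end{prop}

\begin{proof}
Let $\|G\|_{(K)}=1$. By \eqref{comm}, it suffices to estimate $E^b(\cI H)$ and $A^b(\cI H)$ for $H=(S+2)^jG$, with $j\le2$ and $j\le1$ respectively. In both cases $\|H\|_2\lesssim K^{-1}$. We will use
\begin{equation}\label{sum}
\sum_{N\le K}N^{2-b}\min(1,NK^2)\lesssim K^{2-b}\log(2K).
\end{equation}

\noindent\underline{Step 1. The bound for $E^b$.} For $N\le K$, Bernstein's inequality and the first part of Lemma \ref{transf} give
\[
E^b(P_N\cI H)\lesssim N^{2-b}\min(1,NK^2)K^{-1}.
\]
For $N>K$, \eqref{kato} gives $\|\int_JU(-t)DP_NH\,dt\|_2\lesssim K\|H\|_{L^2(J\times\R^2)}$. Lemma \ref{transf}, with $\Gamma\sim N/K$, then gives
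\[
E^b(P_N\cI H)\lesssim N^{1-b}\log(2N/K).
\]
The sum over all $N$ is $O(K^{1-b}\log2K)$.

\medskip
\noindent\underline{Step 2. The bound for $A^b$, low frequencies.} Now we also know that $\|SH\|_2\lesssim K^{-1}$ and $\|\cD H^\flat\|_2\lesssim K^{-3/2}$. So \eqref{corest} yields
\begin{equation}\label{c2}
A^b(\cR m_NH)\lesssim N^{1-b}\min(1,NK^2)K^{-1}(1+N/K)^{1/2}(K+N)^{5\delta}.
\end{equation}
Since $P_ND=Nm_N$, \eqref{sum} shows that the frequencies $N\le K$ contribute $O(K^{1-b+6\delta})$.

\medskip
\noindent\underline{Step 3. The bound for $A^b$, high frequencies.} We have $L=D\Lambda$, where $\Lambda=\partial_x^2-\partial_x\partial_y+\partial_y^2$ is elliptic. Let $W=\Lambda^{-1}P_{>K}H$. Then $\cR(\partial_t+L)W=W$, and $3t\partial_tH=(S+2)H-\operatorname{div}(zH)$. Therefore
\begin{equation}\label{nf}
P_{>K}\cI H=W-\sum_{N>K}\cR\Lambda^{-1}P_N\frac{(S+2)H}{3t}+\sum_{N>K}\cR\Lambda^{-1}P_N\operatorname{div}\frac{zH}{3t}.
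\end{equation}
By \eqref{crude} and the first part of Lemma \ref{transf}, the first sum has $A^b$ norm
\[
\lesssim\sum_{N>K}N^{1-b}N^{-2}N^{3s}K^{-1}\lesssim K^{1-b}.
\]
By Lemma \ref{Dlem}(ii), the components of $zH/(3tK^2)$ obey the same $L^2$ and $\cD$ bounds as $H$. So \eqref{c2} bounds the second sum by
\[
\sum_{N>K}K^2N^{-1}\cdot N^{1-b}K^{-1}(N/K)^{1/2}N^{5\delta}\lesssim K^{1-b+5\delta}.
\]
Finally, the kernel of $\Lambda^{-1}P_{>K}$ is $\kappa(Kz)$, where $\jap{z}^n\kappa\in L^1\cap L^2$ for all $n$. Hence
\[
K\|\jap{z/K^2}^nW(t)\|_\infty+K^2\|\jap{z/K^2}^nW(t)\|_2\lesssim\|H(t)\|_2 .
\]
The seminorm $a_{K'}(W_\lambda)$ vanishes unless $\lambda\sim1$. In that case, by Lemma \ref{Dlem}(i),
\[
a_{K'}(W_\lambda)\lesssim\big((K')^{5/2}K^{-2}+(K')^{5/2+\delta}K^{-3}\big)\jap{K'/K}^{-n}.
\]
Thus $A^b(W)\lesssim K^{1/2-b}$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

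In this section $u$ and $v$ are real, and $\|u\|_\cY+\|v\|_\cY\lesssim\eps\ll1$. Then $|u|+|v|\lesssim\eps$. On this range of values,
\begin{equation}\label{Fq}
|F^{(j)}(r)|\lesssim\eps^{p-q}|r|^{q-j},\qquad j=0,1,2.
\end{equation}

\begin{lem}\label{nl1}
For every $\beta\in[b_-,2]$, we have $\|\cI F(u)\|_{\cX^\beta}\lesssim\eps^p$.
\end{lem}

\begin{proof}
Choose $\psi\in C_c^\infty((1/8,8))$ with $\sum_\lambda\psi(t/\lambda^3)=1$ for $t>0$. Choose a smooth dyadic partition of unity $\varphi_K(Z)$, with $\varphi_K$ supported in $\jap{Z}\sim K^2$. Put
\[
G^{\lambda,K}=\psi(t)\varphi_K(z/t^{1/3})F(u_\lambda),\qquad\text{so that}\qquad F(u)=\sum_{\lambda,K}(G^{\lambda,K})_{1/\lambda}.
\]
For real functions $f,g$ on $I$ of size $O(\eps)$, the chain rule and \eqref{Fq} give
\begin{align}
\|F(f)-F(g)\|_{H^1(I)}&\lesssim\eps^{p-q}\big(\|f\|_{H^1(I)}+\|g\|_{H^1(I)}\big)^{q-1}\|f-g\|_{H^1(I)},\label{ch1}\\
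\|F(f)\|_{H^2(I)}&\lesssim\eps^{p-q}\|f\|_{H^1(I)}^{q-1}\|f\|_{H^2(I)} .\label{ch2}
\end{align}
Let $b\in[b_-,b_+]$. For almost every $Z$ with $\jap{Z}\sim K^2$,
\[
\|u_\lambda^\flat(\cdot,Z)\|_{H^1(I)}\lesssim\varrho:=\eps K^{-5/2}(K/\lambda)^b .
\]
Apply \eqref{ch2} with $f=u_\lambda^\flat(\cdot,Z)$. Apply \eqref{ch1} with $g=0$, and also with
\[
f=u_\lambda^\flat(\cdot,X_k,Y),\qquad g=(-1)^ku_\lambda^\flat(\cdot,X,Y),
\]
and likewise in $Y$. Since $F$ is odd, $F(g)=(-1)^kF(u_\lambda^\flat(\cdot,X,Y))$. Using Lemma \ref{Dlem}(i) and (ii), and integrating in $Z$, we find
\[
\|G^{\lambda,K}\|_{(K)}\lesssim\eps^{p-q}\varrho^{q-1}K^\delta\eps(K/\lambda)^b=\eps^pK^{\delta-5(q-1)/2}(K/\lambda)^{qb}.
\]
We have $3-5(q-1)/2=-10\delta$. So scaling and Proposition \ref{key} give
\[
\|\cI[(G^{\lambda,K})_{1/\lambda}]\|_{\cX^\beta}=\lambda^{2+\beta}\|\cI G^{\lambda,K}\|_{\cX^\beta}\lesssim\eps^pK^{-3\delta}(K/\lambda)^{qb-\beta-2}.
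\]
Both numbers $b=(\beta+2\pm\delta)/q$ lie in $[1.57,1.83]\subset[b_-,b_+]$. Choosing the better one, we get the bound
\[
\eps^pK^{-3\delta}\min(K/\lambda,\lambda/K)^\delta ,
\]
which is summable in $\lambda$ and $K$. As $F(u)\in L^\infty_tL^2_z$, the series converges to $\cI F(u)$ in the sense of distributions.
\end{proof}

\begin{lem}\label{nl2}
In the norm $\|\cdot\|_{\mathcal N}$ of $L^1_{x+y}L^2_{t>0,\,x-y}$,
\[
\|F(u)-F(v)\|_{\mathcal N}\lesssim\eps^{p-1}\|u-v\|_{L^\infty_tL^2_z},\qquad\sum_{|\alpha|\le2}\|\partial_z^\alpha F(u)\|_{\mathcal N}\lesssim\eps^p .
\]
\end{lem}

\begin{proof}
Apply \eqref{point} with $b=(2\pm\delta)/(q-1)\in[b_-,b_+]$. For $t\in\lambda^3I$ this gives
\[
V:=\eps^{p-q}(|u|+|v|)^{q-1}\lesssim\eps^{p-1}\lambda^{-2}\min(\lambda,\lambda^{-1})^\delta\jap{z/\lambda}^{-(1+\delta)/2}.
\]
For $j\in\Z$, let $V_{\lambda,j}$ be the essential supremum of $V$ over $t\in\lambda^3I$ and $|x+y-j|\le4$. We use the bound above, except when $\lambda<1$ and $|j|<8$, where we use $V\lesssim\eps^{p-1}$. This gives
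\begin{equation}\label{V}
\sum_\lambda\lambda^{3/2}\Big(\sum_jV_{\lambda,j}^2\Big)^{1/2}\lesssim\eps^{p-1}\sum_\lambda\min(\lambda,\lambda^{-1})^\delta\lesssim\eps^{p-1}.
\end{equation}
Let $\Sigma_{\lambda,j}=\{t\in\lambda^3I,\ |x+y-j|\le1\}$. Then $\|G\|_{\mathcal N}\lesssim\sum_{\lambda,j}\|G\|_{L^2(\Sigma_{\lambda,j})}$. Since $|F(u)-F(v)|\lesssim V|u-v|$, the first estimate follows from Cauchy--Schwarz in $j$ and \eqref{V}.

On a unit square $Q$ we have $\|\nabla u\|_{L^4(Q)}^2\lesssim\|u\|_{L^\infty(Q)}\|u\|_{H^2(Q)}$, and therefore
\[
\|F(u)\|_{H^2(Q)}\lesssim\|V\|_{L^\infty(Q)}\|u\|_{H^2(Q)}.
\]
Covering the strips by unit squares, we obtain the second estimate in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\underline{The linear solution.} For any function $g$,
\[
\|\jap{Nz}^sP_Ng\|_2\lesssim\|\jap{z}g\|_2\times\begin{cases}N^s,&N\ge1,\\ N\log(2/N),&N<1.\end{cases}
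\]
For $N<1$, split $g$ at $|z|=1/N$ and use Bernstein's inequality on the inner part. Since $1+s<b_-<b_+<2$, these bounds are summable against $N^{1-b_\pm}$. Lemma \ref{free}, applied to the dyadic pieces of $g=(z\cdot\nabla)^ju_0$ for $j\le2$, now gives $\|U(t)u_0\|_\cY\le C_0\eps$.

\medskip
\noindent\underline{Existence.} Let $\mathcal B$ be the set of real $u$ with $\|u\|_\cY\le2C_0\eps$, with the metric of $L^\infty_tL^2_z$. It is complete. Indeed, if $u_n\in\mathcal B$ converges to $u$, then $S^ju_n\to S^ju$ weakly in $L^2_{\rm loc}((0,\infty)\times\R^2)$ for $j\le2$, and all the seminorms defining $\cY$ are weakly lower semicontinuous. Put
\[
\Theta u=U(t)u_0-\cI F(u).
\]
Lemmas \ref{nl1} and \ref{nl2} and \eqref{kato} give, for $u,v\in\mathcal B$,
\begin{equation}\label{contr}
\|\cI F(u)\|_\cY\lesssim\eps^p,\qquad\|\cI F(u)-\cI F(v)\|_{L^\infty_tL^2_z}\lesssim\eps^{p-1}\|u-v\|_{L^\infty_tL^2_z}.
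\end{equation}
For small $\eps$, the map $\Theta$ is thus a contraction of $\mathcal B$. Let $u$ be its fixed point.

\medskip
\noindent\underline{Scattering, decay and stability.} By \eqref{kato},
\[
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^2}\lesssim\sum_{|\alpha|\le2}\|1_{[t_1,t_2]}\partial_z^\alpha F(u)\|_{\mathcal N}.
\]
By Lemma \ref{nl2} and dominated convergence, $U(-t)u(t)$ is continuous in $H^2$ and has a limit $u_+$ as $t\to\infty$. Estimate \eqref{decay} follows from \eqref{lindecay}, Lemma \ref{nl1} with $\beta=2$, and \eqref{point}. The second bound in \eqref{contr} first gives $\|u-v\|_{L^\infty_tL^2_z}\le2\|u_0-v_0\|_2$, and then \eqref{stab}.

\medskip
\noindent\underline{Uniqueness.} We use Yudovich's argument \cite{Yu}. Let $u,v\in C([0,T];H^2)$ be solutions with the same data, of any size. Put $w=u-v$ and $\tilde V=\int_0^1F'(v+\theta w)\,d\theta$. Then
\[
\frac{d}{dt}\|w\|_2^2=-\int(D\tilde V)w^2 .
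\]
We have $|D\tilde V|\lesssim|\nabla u|+|\nabla v|$, so the Sobolev inequality gives $\|D\tilde V\|_r\lesssim\sqrt r$ for $2\le r<\infty$. Since $w$ is bounded, $m=\|w\|_2^2$ satisfies $m'\le C\sqrt r\,m^{1-1/r}$. Hence $m(t)\le(Ct/\sqrt r)^r$. Letting $r\to\infty$ gives $w=0$.
\end{proof}

\section{Failure of stability below $11/5$}\label{s:sharp}

As in the method of \cite{Bo}, we pass from the nonlinear estimate to a bound on the first Picard iterate. We then contradict that bound with a wave packet traveling along a caustic.

\begin{proof}[Proof of Proposition \ref{sharp}]
Suppose that such an assignment exists. The solution with zero data is then zero. Let $\phi$ be a real Schwartz function, and let $u^\eps$ be the solution with data $\eps\phi$. By assumption, $u^\eps/\eps$ is uniformly bounded and tends to $U(t)\phi$ in $L^\infty_tL^2_z$ as $\eps\to0$. Hence $\eps^{-p}F(u^\eps)\to F(U(t)\phi)$ in $L^\infty_tL^2_z$.

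Let $g$ be a real Schwartz function and $0<\sigma<1$. Apply \eqref{stab} at time $T$ to the data $\eps\phi$ and $\eps(\phi+\sigma Dg)$. Pair Duhamel's formula with $U(T)g$ and divide by $\sigma\eps^p$. Let $\eps\to0$ and then $\sigma\to0$. We obtain
\begin{equation}\label{nec}
\int_0^T\!\!\int_{\R^2}|U(t)\phi|^{p-1}|U(t)Dg|^2\,dz\,dt\lesssim\|\phi\|_*^{p-1}\|Dg\|_2\|g\|_2,
\end{equation}
uniformly in $T$ and $g$.

Choose nonzero, even, nonnegative $\hat\phi_1,\hat\phi_2\in C_c^\infty(\R)$, supported in $1\le|\xi|\le2$ and $|\eta|\le1/2$ respectively, with $\hat\phi_2(0)>0$. For large $R$, take
\[
\phi=\phi_1(x)\phi_2(y),\qquad Dg=\phi_1(x)\phi_2(y/R),\qquad T=R^3 .
\]
On the Fourier support of $Dg$ we have $|\xi+\eta|\ge1/2$. So $g$ is a well-defined real Schwartz function, and the right side of \eqref{nec} is $O(R)$.

Let $R^3/2\le t\le R^3$. A fixed part of the $L^2$ mass of $U_1(t)\phi_1$ lies in $|x|\lesssim t$. By H\"older's inequality,
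\[
\int|U_1(t)\phi_1|^{p+1}dx\gtrsim t^{-(p-1)/2}.
\]
Uniformly for $|y|\le t^{1/3}$,
\[
(3t)^{1/3}U_1(t)\phi_2(y)=\Ai\big(y/(3t)^{1/3}\big)\int\phi_2+o(1)\gtrsim1,
\]
because $\Ai>0$ on $[-1,1]$. For the same values of $y$,
\[
U_1(t)[\phi_2(\cdot/R)](y)=\frac1{2\pi}\int\cos\big(y\eta/R+t\eta^3/R^3\big)\hat\phi_2(\eta)\,d\eta\gtrsim1 .
\]
The left side of \eqref{nec} is therefore at least a constant times
\[
R^3\cdot R^{-3(p-1)/2}\cdot R^{-(p-1)}\cdot R=R^{1+(11-5p)/2}.
\]
Since $p<11/5$, this contradicts \eqref{nec} as $R\to\infty$.
\end{proof}

\end{document}
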